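# On arrangements of plane real quartics with respect to any number of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the mutual arrangements of a smooth real pseudoholomorphic quartic and $n$ lines in $\mathbb{RP}^2$, for every $n$ and with free ovals allowed. They are exactly the arrangements obtained from an explicit list by triangle moves. We also determine which of them can be made algebraic by triangle moves. For three lines the only exceptions are the two arrangements found by Orevkov. However, triangle moves do not preserve algebraicity: we find three new pseudoholomorphic arrangements of a quartic and three lines which are not algebraic, although they become algebraic when their free ovals are erased. Finally, we prove Orevkov's conjecture that there are only two non-algebraic combinatorial patchworks of degree 4.

## §1. Introduction

The isotopy classification of unions of transversally intersecting real plane curves goes back to Polotovskiy [7]. For a quartic and three lines it was taken up by Maletto [4], with the help of a computer. An oval is *free* if it misses all the lines, and an arrangement without free ovals is *floatless*.

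Orevkov [6] finished the floatless case. Exactly one floatless arrangement is realizable pseudoholomorphically but not algebraically. It has three ovals, and a free oval can be added to it in exactly one way [6, Theorem 2 and Figure 2]. The classification with free ovals, where [4] leaves 8198 undecided cases, remained open in both categories.

Here we drop the floatless condition and allow any number of lines. We obtain:

- a complete classification in the pseudoholomorphic category (Theorem 1);
- a complete classification up to triangle moves in the algebraic category (Theorem 2);
- three new non-algebraic pseudoholomorphic arrangements of a quartic and three lines, whose floatless parts are algebraic (Theorem 3);
- a proof of the conjecture on patchworks in [6, Remark 2] (Theorem 4).

In view of [6] and Theorem 2, one might expect Orevkov's two arrangements to be the only non-algebraic ones with three lines. Theorem 3 disproves this. We do not know whether the five examples now known are all, so the algebraic classification up to isotopy alone remains open. Theorem 1 reduces the pseudoholomorphic realizability of any given arrangement to a finite combinatorial check, but we have not run this check on the tables of [4].

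The proofs of Theorems 1 and 2 use no computer. They rest on the bitangents which touch one oval twice. For algebraic quartics these were studied by Zeuthen [11], to whom the equation $q^2+l_1l_2l_3l_4=0$ used below is due; see also [1, Proposition 7.1]. The obstruction in §6 is the degree count which Salepci [9] applied to real elliptic fibrations. It is a form of the cubic resolvent method surveyed in [5, §2].

## §2. Classification of pseudoholomorphic arrangements

An *arrangement* $(C,L_1,\dots,L_n)$ consists of a union $C$ of disjoint ovals in $\mathbb{RP}^2$ and $n$ pseudolines, any two of which meet once. All crossings are transverse double points. Arrangements are considered up to isotopy and renumbering of the lines. They are to be realized by a smooth quartic and lines, either algebraic or $J$-holomorphic for one tame conjugation-anti-invariant structure $J$.

A *triangle* is a component of the complement which is a disk bounded by three arcs of three different curves among $C,L_1,\dots,L_n$. In particular, it contains no free oval. A *triangle move* pushes one side of a triangle across the opposite vertex. Arrangements related by a sequence of such moves are *equivalent*.

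A *base curve* $S$ is either a pair of concentric circles, or a union of $k\le4$ small circles centered at points in general position. A *chamber* is a component of the set of lines disjoint from $S$. It is a curvilinear polygon in the dual plane. Its open sides consist of lines tangent to one circle, and its corners are common tangents of two circles.

| $S$ | chambers |
|---|---|
| one circle, or two concentric circles | one disk without corners |
| $k=2$ | two digons |
| $k=3$ | four triangles $R_1,\dots,R_4$ |
| $k=4$ | four triangles $R_1,\dots,R_4$ and three quadrangles |

A *marking* is a finite set of lines lying on open sides of chambers. A *model* with a given marking is built as follows.

1. Take any number of generic lines.
2. Near each point where a marked line touches $S$, make a small dent in $S$ so that this line crosses the curve four times.
3. Replace each marked line by one or several lines very close to it.

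The marking and the model are *admissible* if **a chamber with $c$ corners has at most $4-c$ marked lines on its boundary**. For each $n$ there are finitely many models.

**Theorem 1.** *An arrangement is pseudoholomorphically realizable if and only if it is equivalent to an admissible model.*

The proof occupies the rest of this section and §§3–4. We use three standard facts.

- Real $J$-lines form a smooth projective plane, and Bezout's theorem holds [2].
- A conjugation-invariant union of symplectic surfaces is $J$-holomorphic for a suitable $J$, provided that each of its singular points is a positive node or has a neighborhood where the union is complex analytic (see [5, §1]).
- An empty free oval can be removed by a modification supported near its disk (see [6, §§3, 5]).

**Lemma 1.** (a) *Suppose that the curves of an arrangement are deformed so that they remain pairwise transverse, multiple points being allowed. Then the equivalence class does not change.*

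(b) *Let an arc $\alpha$ of $C$ and an arc $\beta$ bound a disk whose interior misses $C$. Suppose that the lines cross this disk only in segments going from $\alpha$ to $\beta$. Then replacing $\alpha$ by $\beta$ gives an equivalent arrangement.*

*Proof.* (a) A generic perturbation of an $r$-fold point is a wiring diagram representing a reduced word for the longest permutation of $r$ elements. Any two such words are related by braid relations, that is, by isotopies and triangle moves.

(b) The segments form a wiring diagram, and we move $\alpha$ over its crossings one at a time. ∎

**Lemma 2.** *Triangle moves preserve pseudoholomorphic realizability.*

*Proof.* Choose coordinates $x=(x_1,x_2)$ in $\mathbb{RP}^2$ near the closed triangle $\Delta$ so that its sides are $x_2=\pm x_1$ and $x_2=1$. By the equivariant Weinstein theorem, they extend to coordinates $(x,y)$ in which $\omega=\sum dx_i\wedge dy_i$ and the conjugation is $y\mapsto-y$.

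Along $y=0$, the structure $J$ sends a horizontal vector $v$ to a vertical vector $g_xv$ with $\langle v,g_xv\rangle>0$. After a $C^1$-small isotopy, the surface containing the side of direction $v$ coincides near $\Delta$ with $\{(x,t\,g_xv)\}$, where $x$ runs along that side.

Put $g_{x,\tau}=(1-\tau)g_x+\tau\,\mathrm{id}$ and apply the diffeomorphism $(x,y)\mapsto(x,g_{x,\tau}g_x^{-1}y)$. Here $\tau(x,|y|)$ is a cut-off function with small support, equal to 1 near $\Delta$, for which $|y|\,|d\tau|$ is small. The surfaces remain symplectic because $\langle v,g_{x,\tau}v\rangle>0$. Near $\Delta$ they are now the complex lines $z_2=\pm z_1$ and $z_2=1$, where $z=x+iy$.

Replace the last line by
$$x_2=1-\chi(y_1)h(x_1),\qquad y_2=0 .$$
Here $\chi$ is an even bump function with small support and $\chi(0)=1$. The function $h\ge0$ is supported in a small neighborhood of $[-1,1]$ and satisfies $h(0)>1$ and $|h'|<1$.

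On the new surface $\omega=dx_1\wedge dy_1$, so it is symplectic. It meets each line $z_2=\pm z_1$ at a single point. This point is real, and the intersection is positive because $1\pm h'>0$. The real locus has undergone the triangle move. ∎

## §3. Reduction to a model

In this section $C$ is a smooth real $J$-holomorphic quartic, and lines are real $J$-lines. Convexity refers to these lines; see [3] for convexity in such projective planes.

A *quadrisecant* of an oval $O$ is a line crossing $O$ at four points. It has two segments outside $O$. When they are closed up by paths inside $O$, exactly one of them gives a one-sided loop. We number the points $x_1,\dots,x_4$ along the line so that this segment is $x_4x_1$.

The segment $x_2x_3$ and an arc of $O$ bound a disk outside $O$, the *outer digon*, which the segment $x_4x_1$ cannot enter. Hence the four points lie on $O$ in the same cyclic order. The segments $x_1x_2$ and $x_3x_4$ cut off two *inner digons*.

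**Lemma 3.** *Every quadrisecant of $O$ can be moved through quadrisecants towards a line tangent to $O$ at two points. In the limit, $x_1=x_2$ and $x_3=x_4$.*

*Proof.* Let $W$ be a component of the set of quadrisecants of $O$. An orientation of $O$ fixes the numbering throughout $W$. On $\partial W$ some consecutive points merge. The segment $x_4x_1$ cannot shrink, since its loop is one-sided. All four points cannot merge either, because a curve is convex near a point where its tangent has contact of order four. So it suffices to find a bitangent in $\partial W$.

Suppose there is none. Then $\partial W$ consists of ordinary tangents and flex tangents. Near the former, $W$ is one side of the dual curve. Near the latter, it is the interior of a cusp. Hence the set of points of $O$ whose tangent lies in $\partial W$ is open and closed, so it is all of $O$.

For an ordinary tangent, define $i\in\{1,2,3\}$ by $x_i=x_{i+1}$. When the tangency point moves forward through a flex, a simple intersection point passes it in the opposite direction, so $i$ increases by one. Elsewhere $i$ is constant. Therefore $O$ has no flex.

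It follows that one component $U$ of $\mathbb{RP}^2\setminus O$ is locally strictly convex. Among pairs of distinct points of $U$, those joined by a segment in $U$ then form a nonempty open and closed set. So every line meets $U$ in a connected set. This is false for a quadrisecant. ∎

Every oval $O$ is disjoint from some line. Indeed, we can push off the bitangent given by Lemma 3 or, if $O$ has no quadrisecant, any ordinary tangent. So $O$ has a convex hull $K$, and a line meets $K$ if and only if it meets $O$.

The boundary of $K$ is a $C^1$ curve made of arcs of $O$ and segments of bitangents. We call these segments *lids* and these bitangents *lid lines*. A lid and an arc of $O$ bound a *bay*. The inner oval of a nest is convex by Bezout's theorem.

The hulls $K,K'$ of non-nested ovals $O,O'$ are disjoint. First, a lid line of one oval misses the other oval and hence its hull, so $\partial K\cap\partial K'=\varnothing$. Second, the projection of $O$ from a point inside $O'$ has degree zero, and each fiber has at most two points counted with multiplicity. So it is not surjective, and $K'\not\subset K$. Likewise $K\not\subset K'$. By Bezout's theorem, no line meets three hulls.

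The chambers of $C$ are defined as for a base curve.

**Lemma 4.** *The boundary of a chamber of $C$ contains at most four lines tangent to $C$ at two real points.*

*Proof.* Write $C=\{f=0\}$, where $f$ is a smooth conjugation-invariant section of $\mathcal O(4)$, positive outside the ovals. The double cover $X=\{w^2=f\}$ has $b_1=0$, Euler characteristic 10 and signature $-6$ (see [8]). So its intersection form is negative definite on the orthogonal complement of the pull-back $H$ of a line.

Let $M_1,\dots,M_m$ be bitangents as in the statement. The preimage of $M_i$ consists of two spheres $M_i^\pm$, with $M_i^+\cdot M_i^-=2$ and $(M_i^\pm)^2=-1$.

Send a line of the chamber to infinity, and let $\sigma_i$ be the bounded segment joining the tangency points of $M_i$. Along the real part of $M_i^\pm$, the coordinate $w$ is real and changes sign at the ends of $\sigma_i$. Let $M_i^+$ be the sphere on which $w>0$ outside $\sigma_i$.

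Each $M_j$ has all the ovals on one side, so it misses $\sigma_i$ for $j\ne i$. Hence $M_i^+\cdot M_j^+=1$ and $M_i^+\cdot M_j^-=0$. The classes $v_i=M_i^+-M_i^-$ are orthogonal to $H$ and satisfy $v_i^2=-6$ and $v_i\cdot v_j=2$. Thus
$$0\ge(v_1+\dots+v_m)^2=2m(m-4).\qquad∎$$

From now on, markings are considered up to deformation of the base curve together with its marked lines.

**Proposition 1.** *The chambers of $C$ can be identified with those of a base curve so that the lid lines form an admissible marking $\mu(C)$. Up to equivalence, the arrangements of $C$ with lines are exactly the models whose marking is contained in $\mu(C)$.*

*Proof.* *Step 1. Frames.* A *frame* consists of:

- a structure $J$;
- convex bodies $K_j$ with $C^1$ boundaries, either two strictly nested ones, or at most four disjoint ones with no line meeting three;
- distinct marked lines on open sides of the chambers, each with a positive multiplicity;
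- distinct unmarked lines, none of them tangent to any $K_j$.

A marked line touches one body, along a point or a segment. These contact sets are disjoint, because the boundaries are $C^1$. Perturb the boundary $C^1$-slightly near each contact set so that it crosses the marked line transversally four times. Then replace the marked line by as many very close lines as its multiplicity.

Near a contact set the perturbed curve is the graph, over the marked line, of a small function with four simple zeros. Any two such perturbations are joined by a family of them, and the other lines stay transverse. By Lemma 1(a), a frame therefore defines an equivalence class of arrangements, and this class is constant under deformations of the frame.

*Step 2. Filling the bays.* Consider an arrangement of $C$ with lines. By Lemmas 3 and 1(a), we may move each quadrisecant of an oval close to a lid line. The quadrisecants near a given lid line form a connected set, so we may also bring them very close to one another.

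Any other line crosses a bay only from the lid to the oval, since otherwise it would be a quadrisecant. By Lemma 1(b), we can push the arc of each bay until it is $C^1$-close to the lid, stopping short of the quadrisecants near that lid. The result is an arrangement of the frame formed by the hulls, in which some lid lines are marked.

Conversely, every such frame arises in this way, up to deformation. Marked lid lines are replaced by nearby quadrisecants. An unmarked line meeting exactly one hull can be moved close to an ordinary supporting tangent, and then it crosses the oval twice. A line crossing two hulls crosses each oval twice by Bezout's theorem.

*Step 3. Shrinking the ovals.* Deform each oval inside its disk, through smooth curves, to a tiny round circle. In a nest, shrink the inner oval first. The hulls of these curves vary continuously and have $C^1$ boundaries. Then deform $J$ to the standard structure, keeping the centers in general position.

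By [3, Theorem 1], the tangents of a convex body form a simple closed curve in the dual plane, and the curves of two disjoint bodies cross at exactly four points. The curves of nested bodies are disjoint. In our family no three of these curves have a common point. So they move by an ambient isotopy, which we use to carry the lines along.

This deforms the frames of Step 2 into the frames of models, and the deformation can be reversed. Corners and lid lines are bitangents, so $\mu(C)$ is admissible by Lemma 4. ∎

This proves the "only if" part of Theorem 1.

## §4. Quartics with prescribed bays

For $k=3,4$, an admissible marking has at most one line on the boundary of each $R_i$, and no other lines. We record such a line by an arrow $i\to j$ with $j\ne i$, as follows.

- If $k=4$, number the circles so that no side of $R_i$ consists of tangents to the $i$-th circle. Then $j$ is the number of the circle touched by the marked line. The union of a line from $R_i$ and a line from $R_j$ separates the circles $i,j$ from the other two.
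- If $k=3$, then $R_j$ is the chamber reached by moving the marked line across the circle it touches. The union of a line from $R_i$ and a line from $R_j$ separates this circle from the other two.

The arrows determine the marking. Every renumbering is induced by a deformation, since $PGL_3(\mathbb R)$ is connected.

An admissible marking, or a model with this marking, is *cyclic* in the following two cases:

- $k=3$ or $4$, and the arrows contain an oriented cycle of length 3 or 4;
- $k=2$, two marked lines of one digon touch the first circle, and two marked lines of the other digon touch the second circle.

**Proposition 2.** *Every admissible marking is contained in $\mu(C)$ for some real pseudoholomorphic quartic $C$. If the marking is not cyclic, then $C$ can be chosen algebraic.*

Together with Proposition 1 and Lemma 2, this completes the proof of Theorem 1.

We first fix some notation. Let $l_1,\dots,l_4$ be real linear forms in general position with sum zero, and let $\{i,j,r,s\}=\{1,2,3,4\}$. The four lines cut $\mathbb{RP}^2$ into four triangles and three quadrangles. In the triangle $T_j$, the sign of $l_j$ is opposite to the other three signs. In the quadrangle $Q_{ij}=Q_{rs}$, the signs of $l_i,l_j$ are opposite to those of $l_r,l_s$. Let $e_{ij}\subset\{l_i=0\}$ be the common side of $T_j$ and $Q_{ij}$.

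The quadratic forms which are positive at all six vertices are
$$q=-\sum_{i<j}d_{rs}^2\,l_il_j,\qquad d_{rs}=d_{sr}>0. \tag{1}$$
On $e_{ij}$ we may put $l_r=u>0$, $l_s=v>0$ and $l_j=-u-v$. Then
$$q=(d_{is}u-d_{ir}v)^2+\big((d_{ir}+d_{is})^2-d_{ij}^2\big)uv .$$
So $q$ has two distinct zeros on $e_{ij}$ if and only if
$$d_{ij}>d_{ir}+d_{is}. \tag{2}$$

**Lemma 5.** *Consider a set of arrows with at most one starting at each index. The inequalities (2), one for each arrow $i\to j$, have a positive solution if and only if there is no oriented cycle of length 3 or 4.*

*Proof.* Arrows $i\to j\to r$ with $r\ne i$ imply $d_{ij}<d_{jr}$, which rules out such cycles.

If there is no such cycle, the edges carrying arrows form a forest. Each of its trees is directed towards a vertex or towards a double arrow. Put $d=1$ on the edges without arrows. On the forest, take values at least 3 which triple at each step towards the root. ∎

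*Proof of Proposition 2.* *Step 1. Three or four circles.* For small $\varepsilon>0$, consider
$$f_\pm=\varepsilon q^2\pm l_1l_2l_3l_4 .$$
The curve $f_+=0$ has one oval in each triangle, and the curve $f_-=0$ has one oval in each quadrangle. If (2) holds, then $l_i=0$ is a lid line of the oval in $T_j$ or in $Q_{ij}$ respectively.

In both cases this lid line has the arrow $i\to j$. For $f_+$, the oval in $T_i$ lies in the convex hull of the other three in the chart $l_i\ne0$, so the line borders $R_i$. For $f_-$, the union $l_il_j=0$ separates $Q_{ij}$ from the other two quadrangles. Lemma 5 now gives all non-cyclic markings.

For an arbitrary admissible marking, choose a separate form $q_i$ for each complex line $l_i=0$. We require that it have simple zeros on this line and satisfy (2) for the arrow starting at $i$, if there is one. Choose a smooth positive conjugation-invariant function $\rho_i$ on the line, locally constant near the vertices and the zeros of $q_i$, so that the sections $\rho_iq_i^2$ agree at the vertices. Extend them to a smooth conjugation-invariant section $G$ of $\mathcal O(4)$, holomorphic near all these points.

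The curve $\varepsilon G\pm l_1l_2l_3l_4=0$ is analytic near the vertices and $C^1$-close to the lines elsewhere, so it is symplectic. It meets the lines only at the zeros of the $q_i$, where it is analytic and tangent to them. Hence the curve and the four lines are $J$-holomorphic for some $J$, and the curve has the required lids.

*Step 2. Two non-nested circles.* Take the sign minus and remove the oval in $Q_{12}$. Then $l_1,l_2$ border one digon and $l_3,l_4$ border the other. Each line can be assigned to either remaining oval by an arrow along one of the edges $13,14,23,24$. Thus Step 1 gives every admissible marking pseudoholomorphically. The arrows form a 4-cycle exactly when the marking is cyclic.

In the non-cyclic case, let $d'$ be a solution of (2). Put $d^0_{12}=d^0_{34}=0$, and $d^0=1$ on the other edges. Then $d=d^0+\delta d'$ is also a solution for every $\delta>0$.

For $\delta=0$ we have $q=(l_1+l_2)^2$. In coordinates where $l_{1,2}=1\pm x$ and $l_{3,4}=-1\pm y$, the curve $q^2=l_1l_2l_3l_4$ becomes
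$$(x^2-1)(y^2-1)=16.$$
It misses the square $Q_{12}$, and its only singularities are two nodes at infinity. For small $\delta>0$ it turns into a smooth curve with one oval in $Q_{13}$, one oval in $Q_{14}$, and the required lids.

*Step 3. The remaining cases.* The curve $(x^2-1)^2+(y^2-1)^2=r$ is a nest for $1<r<2$ and a single oval for $r>2$. Its four lid lines are given by $x^2=1+\sqrt r$ and $y^2=1+\sqrt r$. The empty case is trivial. ∎

## §5. Algebraic arrangements up to triangle moves

**Theorem 2.** *An admissible model is equivalent to an algebraically realizable arrangement if and only if it is not cyclic.*

We shall use the following consequence of the separation rules of §4. Suppose that the fourth circle has no marked tangent and is erased. Then an arrow $4\to j$ is unchanged, while
$$i\to j\ \text{ becomes }\ i\to r,\qquad\text{where }\{i,j,r\}=\{1,2,3\}. \tag{3}$$
In particular, the new marking is cyclic if and only if the old one is.

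*Proof.* The "if" part follows from Propositions 1 and 2. By Proposition 1, the converse follows from the two steps below.

*Step 1. The marking of an algebraic quartic is not cyclic.* Suppose that it is, and let $M_1,M_2,M_3$ be three of the lid lines. The surface $X$ of Lemma 4 is now a del Pezzo surface with $H=-K_X$. Let $M_i^+$ be the lift on which $w>0$ outside the lid.

A line which meets a lid without containing it crosses the oval. So no bitangent meets the lid of another one, and $M_i^+\cdot M_j^+=1$. The class $N=2H-M_1^+-M_2^+-M_3^+$ then satisfies
$$N^2=-1,\qquad H\cdot N=1,\qquad N\cdot M_i^+=1 .$$
It is therefore a real $(-1)$-curve lying over a fourth bitangent. If there is a fourth lid line $M_4$, then $N\cdot M_4^+=-1$, so $N=M_4^+$.

The divisor $M_1^++M_2^++M_3^++N\in|2H|$ is not a pull-back, so it has an equation $w=q$ with $q$ a real quadratic form. Hence $f-q^2$ is a product of four real linear forms.

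After a small perturbation and a rescaling, $f=\varepsilon q^2\pm l_1l_2l_3l_4$ in the notation of §4, with $\varepsilon>0$ not necessarily small. Every vertex lies on one of $M_1,M_2,M_3$ outside its lid, so $q$ has the form (1). Each lid lies in some $e_{ij}$, and we assign to it an auxiliary arrow $i\Rightarrow j$. By Lemma 5, the auxiliary arrows contain no cycle of length 3 or 4.

The ovals lie either all in triangles or all in quadrangles. In a cyclic marking, any two ovals are separated by the union of two marked lines. So they lie in different faces.

If there are four ovals, or three ovals in quadrangles, then the auxiliary arrows are the arrows of the marking, a contradiction. If there are three ovals in triangles, the two sets of arrows are related by (3), again a contradiction.

If there are two ovals, then all four lines carry lids. The auxiliary arrows must then contain a 2-cycle, say $1\Leftrightarrow2$.

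- If the ovals lie in triangles, these are $T_1$ and $T_2$. Then $l_1,l_2$ border the same digon and touch different ovals.
- If the ovals lie in quadrangles, then $l_1,l_2$ border different digons and touch the same oval.

Neither happens in a cyclic marking.

*Step 2. An admissible model equivalent to a cyclic model is cyclic.* Push each quadrisecant off its oval across the two inner digons. Any two of the resulting pseudolines define a partition of the set of ovals into two parts. It depends only on their homology classes mod 2 outside the ovals, so triangle moves preserve it. For $k=3$, these partitions and the ovals met by the quadrisecants determine the arrows.

For $k=4$, identify the indices with $\mathbb Z_2^2$. The partition defined by lines bordering $R_i$ and $R_{i'}$ determines $i+i'$. So the arrows $i\to j$ of one model correspond to arrows $i+t\to j$ of the other, with the same $t$ for all arrows. Since there are no loops, $t\ne i+j$ for every arrow. For a 3-cycle this forces $t=0$. For a 4-cycle, the only other possible value of $t$ reverses the cycle.

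For $k=2$, the partitions tell which quadrisecants border the same digon. It remains to distinguish two lines $a,b$ in one dent from two lines in different dents of the same oval. Erase everything except this oval and these lines, and number their points as in §3. A triangle requires points $a_i,b_j$ which are adjacent on the oval, each being adjacent to $a\cap b$ on its line.

Start from one dent and apply this rule. We obtain the arrangements in which $a_i$ is next to $b_i$ for all $i$ and, up to symmetry, just three more, with the cyclic orders
$$a_1a_2b_1b_2b_3a_3a_4b_4,\qquad b_1a_1a_2a_3b_2b_3b_4a_4,\qquad a_1a_2a_3b_2b_3b_4b_1a_4 .$$
The order $a_1a_2a_3a_4b_1b_2b_3b_4$ of two different dents does not occur. ∎

**Corollary.** *The two arrangements in [6, Figure 2] are the only pseudoholomorphic arrangements of a quartic and three lines which are not equivalent to algebraic ones.*

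*Proof.* Cyclic models with three lines exist exactly for $k=3$ and $k=4$. By (3) and Theorem 2, any arrangement equivalent to one of them has a non-algebraic floatless part. By [4] and [6, Theorem 2], it is one of the two arrangements in question, which have three and four ovals respectively. ∎

## §6. Three new algebraically non-realizable arrangements

Take a quartic $f_+=0$ whose lid lines include $l_1,l_2,l_3$. Perturb these lines into quadrisecants $a,b,c$. They cut $\mathbb{RP}^2$ into four triangles $\Delta_1,\dots,\Delta_4$, numbered so that $T_j$ lies in $\Delta_j$ before the perturbation.

We write the intersection points in their cyclic order along an oval. To *advance* a point is to exchange it with the next one by a triangle move. We perform three constructions.

1. Use the arrows $1\to3$, $2\to3$, $3\to4$. The oval in $T_3$ reads $a_1a_2a_3a_4b_1b_2b_3b_4$, with $a_4,b_1$ next to the vertex $a\cap b$. The oval in $T_4$ reads $c_1c_2c_3c_4$. Remove the oval in $T_1$ and advance $a_4$ four times.
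2. Use the arrows $1\to4$, $2\to4$, $3\to4$. The oval in $T_4$ reads $a_1\dots a_4\,b_1\dots b_4\,c_1\dots c_4$. Remove the oval in $T_2$. Advance $b_4$ four times, and then $a_4$ eight times.
3. Use the same quartic as in 2, keeping all four ovals. Advance each of $a_4,b_4,c_4$ three times.

All these moves are possible. The first move of a point uses an empty corner of $T_3$ or $T_4$. With two exceptions, each later move uses half of a digon which the moving line has just entered. The exceptions are the exchanges $a_4c_1$ and $a_4b_4$ in construction 2. Before the first of them, $\Delta_2$ contains only the arcs $a_4c_1$, $c_2c_3$, $c_4b_4$. Before the second, it contains only the arc $a_4b_4$. Each time, the required arc cuts off an empty corner of $\Delta_2$.

The results are as follows.

| $s$ | order along the ovals | empty triangle | location of the outer digons of $a,b,c$ |
|---|---|---|---|
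| 1 | $a_1a_2a_3b_1b_2b_3b_4a_4$ and $c_1c_2c_3c_4$ | $\Delta_1$ | $\Delta_3,\Delta_2,\Delta_4$ |
| 2 | $a_1a_2a_3b_1b_2b_3c_1c_2c_3c_4b_4a_4$ | $\Delta_2$ | $\Delta_4,\Delta_1,\Delta_3$ |
| 3 | $a_1a_2a_3c_4b_1b_2b_3a_4c_1c_2c_3b_4$ | $\Delta_4$ | $\Delta_3,\Delta_1,\Delta_2$ |

Finally, apply the triangle move to the empty triangle, and call the result $A_s$. It has exactly $s$ free ovals.

**Theorem 3.** *The arrangements $A_1,A_2,A_3$ are realizable pseudoholomorphically but not algebraically. Their floatless parts are algebraically realizable.*

**Lemma 6.** *Let $C$ be a smooth real algebraic quartic, and let $p\notin C$ lie outside three of its ovals. Consider three quadrisecants of ovals passing through $p$, whose closed outer digons each miss the other two lines. Then these digons do not lie in three different components of the complement of the lines.*

*Proof.* Suppose they do. Then the pencil of lines through $p$ can be oriented so that each digon precedes its line. After a small perturbation, $p$ lies on no bitangent and on no flex tangent.

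Call a real tangent through $p$ *inner* if it lies inside the oval near the tangency point, and *outer* otherwise. By the Poincaré–Hopf theorem, an oval not surrounding $p$ has two more outer tangents than inner ones. An oval surrounding $p$ has equally many of each. So there are at least six more outer tangents than inner ones. Since there are at most 12 in all, at most three are inner.

The first line of the pencil to meet an outer digon is an inner tangent. There the number of real points of $C$ on the line jumps from 2 to 4. Our three digons thus account for all the inner tangents.

Put $p=(0:0:1)$ in coordinates $(x:y:z)$. Write
$$f=\alpha z^4+\beta z^3+\gamma z^2+\delta z+\eta,$$
with $f>0$ outside the ovals. The classical invariants
$$I_2=12\alpha\eta-3\beta\delta+\gamma^2,\qquad I_3=72\alpha\gamma\eta+9\beta\gamma\delta-27\alpha\delta^2-27\beta^2\eta-2\gamma^3$$
are forms in $x,y$ of degrees 4 and 6. The discriminant $D=4I_2^3-I_3^2$ is negative exactly on the transverse lines with two real points.

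On a tangent, shift $z$ so that $\delta=\eta=0$. Then $I_2=\gamma^2>0$ and $I_3=-2\gamma^3$. So $I_3$ is positive on inner tangents and negative on outer ones.

Each inner tangent ends an interval of the pencil on which $D<0$, and it is followed by $D>0$. Hence each of these three intervals begins at an outer tangent. So $I_3$ vanishes inside each of them, and at such a point $D<0$ gives $I_2<0$. Since $I_2>0$ at the endpoints, the nonzero form $I_2$ has at least six roots. But its degree is 4. ∎

*Proof of Theorem 3.* Pseudoholomorphic realizability follows from Lemma 2. The floatless parts have at most two ovals, so they are algebraic by [4] and [6, Theorem 2].

We claim that the only triangle of $A_s$ with a side on $a$ is the empty triangle formed by the three lines.

In $A_1$ and $A_2$, the cyclic order on $a$ is $a_1,a_2,a_3,a_4,a\cap c,a\cap b$. On the oval, $a_4$ has no neighbor on $c$, and $a_1$ has no neighbor on $b$.

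In $A_3$, the order on $a$ is $a_1,a_2,a_3,a\cap b,a\cap c,a_4$. On the oval, $a_3$ has no neighbor on $b$. The point $a_4$ has the neighbor $c_1$, but $c_1$ is not adjacent to $a\cap c$ on $c$. This proves the claim.

Suppose that $A_s$ is algebraic. Keep $C,b,c$ fixed and move $a$ along a generic path given by Lemma 3. The arc $a_3a_4$ initially contains $b_1,b_2,b_3$, and it shrinks to a point in the limit. So the arrangement must change. At the first change, a triangle with a side on $a$ collapses. By the claim, $a$ then passes through $p=b\cap c$.

For $s=1,2$, the point $p$ is outside all three ovals. For $s=3$, it is outside the three free ovals. The last column of the table now contradicts Lemma 6. ∎

**Remark.** Each $A_s$ is equivalent to an algebraic arrangement, by the Corollary. So the algebraic analogue of Lemma 2 fails for three lines. It holds for two lines, because in that case the two classifications coincide [6, Theorem 1].

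## §7. Patchworking

**Theorem 4.** *Up to symmetries, the two patchworks in [6, Figure 8] are the only combinatorial patchworks of degree 4 whose arrangement relative to the coordinate lines is algebraically non-realizable.*

*Proof.* By Viro's theorem [10], only irregular triangulations need to be considered. Their list is recalled in [6, proof of Proposition 1]. Each of them refines the regular subdivision of $[(0,0),(4,0),(0,4)]$ into the triangle $[(1,1),(2,1),(1,2)]$ and three trapezoids. Up to symmetry, the lower trapezoid is divided into $[(1,1),(2,1),(4,0)]$ and triangles with apex $(1,1)$ whose bases lie on the lower side. The other two trapezoids have the same description after cyclic permutation of the homogeneous coordinates.

By reflections and a global change of sign, we may assume that the three interior vertices have the sign $+$.

The triangulation of a single trapezoid is regular. So the patchwork over the lower trapezoid is the chart of a Viro polynomial, which after rescaling reads
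$$P(x)+xy(1+x),\qquad \deg P=4 .$$
The monomials of $P$ correspond to the vertices on the lower side. Its roots are simple and nonzero. They have absolute value less than 1, because all lower edges are joined to $(1,1)$. The curve is the graph of $-P(x)/(x(1+x))$. Its chart does not change when $P$ is multiplied by a positive number, or deformed so that its roots stay simple and different from $0$ and $-1$.

We thus have three polynomials $P$, whose signs agree at the vertices of the large triangle. Positive multiples of them have matching coefficients at these vertices if and only if the product of the absolute values of all twelve roots is 1. This is Mikhalkin's Menelaus relation from [6, Remark 1].

Initially the product is less than 1. If some root is positive or non-real, we can increase the product to 1 without changing the charts, by moving the largest positive root or a conjugate pair away from the origin. Viro's theorem for the regular subdivision into four cells then gives an algebraic realization.

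Otherwise all twelve roots are negative, and each $P$ has five nonzero coefficients of the same sign. So all boundary lattice points are vertices, and they all have the same sign. This leaves two patchworks. They must be the two non-algebraic ones of [6]. ∎

## References

1. E. Brugallé, L. López de Medrano, *Inflection points of real and tropical plane curves*, arXiv:1102.2478.
2. M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. **82** (1985), 307–347.
3. L. Habert, M. Pocchiola, *LR characterization of chirotopes of finite planar families of pairwise disjoint convex bodies*, arXiv:1101.1022.
4. G. Maletto, *Hilbert's 16th problem for arrangements of curves on a surface*, arXiv:2606.21449.
5. S. Yu. Orevkov, *Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves*, Geom. Funct. Anal. **31** (2021), 930–947.
6. S. Yu. Orevkov, *On arrangements of plane real quartics with respect to three lines*, arXiv:2607.19457.
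7. G. M. Polotovskiy, *A catalogue of M-decomposing curves of sixth order*, Soviet Math. Dokl. **18** (1977), 1242–1246.
8. V. A. Rokhlin, *Two-dimensional submanifolds of four-dimensional manifolds*, Funct. Anal. Appl. **5** (1971), 39–48.
9. N. Salepci, *Classification of totally real elliptic Lefschetz fibrations via necklace diagrams*, arXiv:1104.1794.
10. O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
11. H. G. Zeuthen, *Sur les différentes formes des courbes planes du quatrième ordre*, Math. Ann. **7** (1874), 410–432.
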